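\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\nw}{\mathbb{W}}
\newcommand{\nd}{\mathbb{D}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
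\newtheorem{rem}[thm]{Remark}

\title[The obstruction theory of Hilbert schemes]{The obstruction theory of Hilbert schemes via a Cartesian square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\"urr, Kabanov and Okonek proved that the relative Hilbert scheme of a flat projective morphism carries a canonical obstruction theory in the sense of Behrend and Fantechi, and founded their Poincar\'e invariants on this result. We give a short proof of their theorem, for the same morphism and in the same generality. After embedding an affine piece of the Hilbert scheme into affine space, we apply the universal property once and find that an explicit square of modules is Cartesian. The two axioms of an obstruction theory follow by passing to kernels and cokernels. Only formal properties of the cotangent complex are used. For Hilbert schemes of divisors, the explicit form of the obstruction theory then follows from the projection formula.
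\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The starting point of this paper is a question about the foundations of the Poincar\'e invariants of \cite{dko}: How much deformation theory is needed to show that a Hilbert scheme has an obstruction theory?

The Hilbert scheme of curves of class $m$ on a smooth projective surface is often singular, and its dimension often exceeds the expected value $\frac{m(m-k)}{2}$, where $k$ is the canonical class. Poincar\'e invariants are therefore defined by means of a virtual fundamental class. D\"urr, Kabanov and Okonek obtain this class from their first main result \cite[Thm.~2.4]{dko}, which concerns subschemes of every dimension and with arbitrary singularities. Let $v:V\to S$ be a flat projective morphism, let $H=\Hilb^P_{V/S}$ be a relative Hilbert scheme, and let $p:\nw\to H$ be the universal family. Denote by $Lp_\sharp$ the left adjoint of $p^*$. Their theorem says that the canonical morphism
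\[
\varphi:\ \EE:=Lp_\sharp\bigl(\LL_{\nw/H\times_SV}[-1]\bigr)\longrightarrow \LL_{H/S}
\]
is a relative obstruction theory. They also show that when $v$ is smooth of relative dimension $d$ and $\nw=\nd$ is a family of divisors, one has
\[
\EE\cong\bigl(Rp_*\OO_\nd(\nd)\bigr)^\vee,
\]
a complex of perfect amplitude contained in $[1-d,0]$. We reprove both statements (Thm.~\ref{thm:main} and Thm.~\ref{thm:div}).

The idea is the following. Present an affine open subscheme of $H$ as $\Spec A/\fa$, with $A$ a polynomial ring over the base, and let $\fb\subset A\otimes\OO_V$ be the ideal of the universal family. For a finitely generated $A/\fa$-module $J$ there is an evident commutative square
\[
\xymatrix{
\Der(A,J)\ar[r]\ar[d] & \Hom(\fa,J)\ar[d]\\
\Hom(\fb,p^*J)\ar[r] & \Hom(\fa,\Gamma(p^*J)).}
\]
We show that it is Cartesian: the graphs of two compatible homomorphisms on $\fa$ and $\fb$ define a flat family, and the classifying map of this family is a derivation. A Cartesian square of abelian groups induces a bijection between the kernels of its rows and an injection between their cokernels. The first assertion says that $h^0(\varphi)$ is an isomorphism, and the second then yields that $h^{-1}(\varphi)$ is an epimorphism.

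Let us compare this with earlier work. The proof in \cite{dko} verifies the criterion \cite[Thm.~4.5]{bf} for all square-zero extensions of all test schemes. It invokes Illusie's obstruction theorem \cite[III.2.1.7]{ill}, matches two obstruction classes using base change for $Lp_\sharp$, and matches two torsor structures by computing a Baer sum of algebra extensions. The last step is needed because an abstract bijection between two deformation spaces does not show that the map induced by $\varphi$ is bijective. Webb \cite{we} stresses this point for moduli of sections, and settles it there through the functoriality of the Illusie--Olsson equivalence of Picard categories. Gillam \cite{gi} and Kuhn \cite{ku} treat Quot schemes by means of the reduced Atiyah class; on a Hilbert scheme this gives, in general, a different complex. Finally, one can construct a derived moduli space, compute its cotangent complex, and restrict to the truncation; see \cite{ck} for derived Hilbert schemes and \cite{stv} for the general principle.

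The argument below needs no derived moduli space, no obstruction classes and no comparison of torsors. It does not even use the classification of square-zero extensions by $\Ext^1$ of the cotangent complex. Its one step of deformation theory, Lemma~\ref{lem:key}, is a statement about ideals and derivations.

\smallskip
\noindent{\em Attribution.}
The theorems and the morphism $\varphi$ are those of \cite{dko}, where the use of $Lp_\sharp$ is credited to Flenner. Lemma~\ref{lem:key} extends Grothendieck's computation of the tangent space of the Hilbert scheme \cite{gr}, which is its case $u=0$. Describing extensions by homomorphisms on $\fa$ modulo derivations goes back to \cite{ls}, and controlling the equations of a moduli space by extending its universal family is a classical device, see \cite[I.2]{ko}. Smooth embeddings were used to make obstruction theories elementary by Huybrechts and Thomas \cite{ht}. Testing $\varphi$ on modules over the moduli space itself, or over its charts, occurs in \cite{gi} and in \cite[Lemma~4.3.2]{we}, where it is credited to Bhatt. The contribution of this paper is to deduce both axioms for $\varphi$ directly from the square above.

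\section{Cotangent complexes and obstruction theories}

\subsection{Background material}
As in \cite{dko}, schemes are separated and of finite type over $\nc$. We write $D^-_c(X)$ for the derived category of bounded above complexes of $\OO_X$-modules with coherent cohomology. Inverse images, tensor products and duals of complexes are derived. The skyscraper sheaf at a closed point $x$ is denoted by $\nc_x$.

A morphism $f:X\to Y$ has a cotangent complex $\LL_{X/Y}\in D^-_c(X)$, which is functorial for commutative squares and compatible with restriction to open subschemes. We will use the following standard properties \cite[II.1--2, III.1.2, III.3]{ill}.
\begin{itemize}
\item[(L1)] $\LL_{X/Y}$ has no cohomology in positive degrees, and $h^0(\LL_{X/Y})=\Omega_{X/Y}$. If $f$ is smooth, then $\LL_{X/Y}=\Omega_{X/Y}$.
\item[(L2)] To a tower $X\to Y\to Z$ belongs a distinguished triangle
\[
\LL_{X/Y}[-1]\stackrel{\partial}{\longrightarrow} f^*\LL_{Y/Z}\longrightarrow\LL_{X/Z}\longrightarrow\LL_{X/Y},
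\]
which is functorial in the tower.
\item[(L3)] If $Y'\to Y$ is flat and $X'=X\times_YY'$, then the natural morphism from the inverse image of $\LL_{X/Y}$ to $\LL_{X'/Y'}$ is an isomorphism.
\item[(L4)] If $f$ is a closed embedding with ideal $\II$, then $h^0(\LL_{X/Y})=0$ and, functorially, $h^{-1}(\LL_{X/Y})=\II/\II^2$. The map $h^0(\partial)$ in (L2) is, up to sign, $d:\II/\II^2\to f^*\Omega_{Y/Z}$. If the embedding is regular, then $\LL_{X/Y}\cong\II/\II^2[1]$.
\end{itemize}
In particular, for a closed embedding and a coherent sheaf $\MM$ on $X$ we have
\begin{equation}\label{eq:conormal}
\Ext^j(\LL_{X/Y},\MM)=0\ \text{ for } j\leq0,\qquad
\Ext^1(\LL_{X/Y},\MM)=\Hom_{\OO_Y}(\II,f_*\MM),
\end{equation}
where the second identification is given by taking $h^{-1}$.

\begin{dfn}[\cite{bf}]
A morphism $\varphi:\EE\to\LL_{X/Y}$ in $D^-_c(X)$ is a {\em relative obstruction theory} if $h^j(\varphi)$ is an isomorphism for $j\geq0$ and an epimorphism for $j=-1$.
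\end{dfn}

Equivalently, the cone of $\varphi$ has cohomology only in degrees $\leq-2$.

\subsection{Two standard lemmas}

\begin{lem}\label{lem:nak}
Let $\varphi:\EE\to\LL_{X/Y}$ be a morphism in $D^-_c(X)$. Suppose that for every closed point $x\in X$ the induced map
\[
\Ext^j(\LL_{X/Y},\nc_x)\longrightarrow\Ext^j(\EE,\nc_x)
\]
is bijective for $j\leq0$ and injective for $j=1$. Then $\varphi$ is a relative obstruction theory.
\end{lem}
\begin{proof}
The cone $\CC$ of $\varphi$ satisfies $\Ext^j(\CC,\nc_x)=0$ for all $j\leq1$ and all $x$. If $h^n(\CC)$ is its highest nonzero cohomology sheaf and $x$ lies in the support of this sheaf, then $\Ext^{-n}(\CC,\nc_x)=\Hom(h^n(\CC),\nc_x)\neq0$ by Nakayama's lemma. Hence $n\leq-2$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $U\subset U'$ be a closed embedding whose ideal $J$ has square zero. Let $W'$ be a scheme over $U'$ such that $W:=W'\times_{U'}U$ is flat over $U$.
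\begin{itemize}
\item[i)] If the multiplication map $J\otimes_{\OO_U}\OO_W\to\OO_{W'}$ is injective, then $W'$ is flat over $U'$.
\item[ii)] If $W'$ is flat over $U'$, then a closed embedding $W'\subset W''$ of $U'$-schemes which is an isomorphism over $U$ is an isomorphism.
\end{itemize}
\end{lem}
\begin{proof}
Part i) is the local criterion for flatness \cite[Thm.~22.3]{ma}. In ii), let $\II$ be the ideal of $W'$ in $W''$. By flatness, $0\to\II\to\OO_{W''}\to\OO_{W'}\to0$ stays exact modulo $J$. Thus $\II=J\II=J^2\II=0$.
\end{proof}

\section{Relative Hilbert schemes}

\subsection{The obstruction theory of a Hilbert scheme}
The definition of the complex $\EE$ involves the following functor. We will need nothing about it beyond the adjunction.

\begin{thm}[Flenner]\label{thm:flenner}
For a flat proper morphism $h:M\to N$, the functor $h^*:D^-_c(N)\to D^-_c(M)$ has a left adjoint $Lh_\sharp$.
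\end{thm}
\begin{proof}
See \cite[Satz~2.1]{fl}. The hypothesis made there, that $N$ has a dualizing complex, holds for every scheme of finite type over $\nc$.
\end{proof}

Fix a flat projective morphism $v:V\to S$, a relatively very ample sheaf and a polynomial $P$. Put $H:=\Hilb^P_{V/S}$, and name the morphisms attached to the universal subscheme $\nw$ as follows:
\[
\xymatrix{
\nw\ar[r]^-{i}\ar[dr]_p & H\times_SV\ar[d]^\pi\ar[r]^-{pr} & V\ar[d]^v\\
& H\ar[r] & S.}
\]
By (L3) we have $\pi^*\LL_{H/S}\cong\LL_{H\times_SV/V}$. The morphism $\partial$ of the tower $\nw\to H\times_SV\to V$ can therefore be written as
\[
\delta:\LL_{\nw/H\times_SV}[-1]\longrightarrow p^*\LL_{H/S}.
\]
Since $p$ is flat and proper, $\delta$ has an adjoint
\begin{equation}\label{eq:phi}
\varphi:\ \EE:=Lp_\sharp\bigl(\LL_{\nw/H\times_SV}[-1]\bigr)\longrightarrow\LL_{H/S}.
\end{equation}
This is the morphism considered in \cite[\S2.1]{dko}.

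We prepare the proof of the theorem with a lemma about affine charts. Let $U=\Spec B$ be an affine open subscheme of $H$ lying over an affine open subscheme $\Spec R$ of $S$. When working over $U$, we replace $S$ by $\Spec R$ and $V$ by its inverse image. Write $B=A/\fa$ with $A=R[t_1,\ldots,t_n]$, and put
\[
Z:=\Spec A,\qquad W:=p^{-1}(U)\ \subset\ X:=U\times_SV\ \subset\ Y:=Z\times_SV.
\]
The projection $Y\to V$ is affine, so we may regard quasi-coherent sheaves on $W$, $X$ and $Y$ as sheaves on $V$. Thus $\OO_Y=A\otimes_R\OO_V$. Let $\fb\subset\OO_Y$ be the ideal of $W$; it contains $a\otimes1$ for every $a\in\fa$.

Let $J$ be a finitely generated $B$-module, and set $\MM:=p^*J=J\otimes_B\OO_W$. An $R$-derivation $D:A\to J$ induces an $\OO_V$-derivation
\[
D_W:\OO_Y\longrightarrow\MM,\qquad f\otimes g\longmapsto D(f)\otimes g.
\]
Because $\fa J=0$ and $\fb\MM=0$, the restrictions $D|_\fa$ and $D_W|_\fb$ are linear over $A$ and $\OO_Y$ respectively. The next lemma says that the square of the introduction is Cartesian.

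\begin{lem}\label{lem:key}
Let $u:\fa\to J$ be $A$-linear and let $w:\fb\to\MM$ be $\OO_Y$-linear. Suppose that
\begin{equation}\label{eq:comp}
w(a\otimes1)=u(a)\otimes1\qquad\text{for all }a\in\fa.
\end{equation}
Then there is exactly one $R$-derivation $D:A\to J$ with $D|_\fa=u$ and $D_W|_\fb=w$.
\end{lem}
\begin{proof}
Make $A\oplus J$ and $\OO_Y\oplus\MM$ into algebras in which $J$ and $\MM$ have square zero. The graphs $\Gamma_u$ and $\Gamma_w$ of $u$ and $w$ are ideals, and the quotients
\[
B':=(A\oplus J)/\Gamma_u,\qquad \OO':=(\OO_Y\oplus\MM)/\Gamma_w
\]
fit into exact sequences
\[
0\to J\to B'\to B\to0,\qquad 0\to\MM\to\OO'\to\OO_W\to0.
\]
By \eqref{eq:comp}, the natural surjection $(A\oplus J)\otimes_R\OO_V\to\OO_Y\oplus\MM$ maps $\Gamma_u\otimes 1$ into $\Gamma_w$. It therefore induces a surjection $B'\otimes_R\OO_V\to\OO'$, that is, a closed subscheme $W'\subset U'\times_SV$, where $U':=\Spec B'$. We have $J\OO'=\MM=J\otimes_B\OO_W$. Hence $W'$ restricts to $W$ over $U$, and $W'$ is flat over $U'$ by Lemma~\ref{lem:flat}\,i).

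By the universal property of $H$, there is exactly one $S$-morphism $r:U'\to H$ with $r^*\nw=W'$. It restricts to the inclusion on $U$, so it factors through $U$. In other words, there is exactly one $S$-retraction $r:U'\to U$ with $r^*W=W'$.

We now make this explicit, writing square brackets for classes in $B'$ and $\OO'$. The $R$-algebra homomorphisms $A\to B'$ which lift $A\to B$ correspond bijectively to the $R$-derivations $D:A\to J$, by the rule
\[
f\longmapsto[f,Df].
\]
This homomorphism annihilates $\fa$, and so defines a retraction $r$, if and only if $(a,Da)\in\Gamma_u$ for all $a\in\fa$, that is, if and only if $D|_\fa=u$. In that case Lemma~\ref{lem:flat}\,ii) shows that $r^*W=W'$ is equivalent to $r^*W\supset W'$. This inclusion means that the induced homomorphism
\[
\OO_Y\longrightarrow B'\otimes_R\OO_V\longrightarrow\OO',\qquad s\longmapsto[s,D_Ws]
\]
annihilates $\fb$, that is, $D_W|_\fb=w$. Existence and uniqueness of $r$ are therefore existence and uniqueness of $D$.
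\end{proof}

\begin{thm}[D\"urr--Kabanov--Okonek]\label{thm:main}
For every flat projective morphism $v:V\to S$ and every polynomial $P$, the morphism $\varphi$ of \eqref{eq:phi} is a relative obstruction theory for $\Hilb^P_{V/S}$ over $S$.
\end{thm}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:nak} at a closed point $x\in H$. Put $J:=\nc_x$ and $\MM:=p^*J$, and choose a chart $U\ni x$ as above. The sheaves $J$ and $\MM$ are the derived direct images of their restrictions to $U$ and $W$, so $\Ext$ groups with values in them can be computed on $U$ and $W$. By adjunction, the map to be studied is
\[
\delta^j:\Ext^j(\LL_{U/S},J)\longrightarrow\Ext^{j+1}(\LL_{W/X},\MM),\qquad e\longmapsto p^*e\circ\delta.
\]
For $j<0$ both sides vanish, by (L1) and \eqref{eq:conormal}.

i) {\em The map $\delta^0$ is bijective.} By (L1), its source consists of the $R$-derivations $D:A\to J$ with $D|_\fa=0$. By \eqref{eq:conormal}, its target consists of the homomorphisms $w:\fb\to\MM$ which vanish on $\fa\otimes1$. By (L4), it sends $D$ to $D_W|_\fb$, up to sign. So the assertion is the case $u=0$ of Lemma~\ref{lem:key}.

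ii) {\em The map $\delta^1$ is injective.} Let $\kappa:\LL_{U/S}\to\LL_{U/Z}$ be the natural morphism. Since $U$ is affine and $\LL_{Z/S}=\Omega_{Z/S}$ is free, the triangle of the tower $U\to Z\to S$ gives an exact sequence
\begin{equation}\label{eq:T1}
\Der_R(A,J)\longrightarrow\Hom_A(\fa,J)\longrightarrow\Ext^1(\LL_{U/S},J)\longrightarrow0.
\end{equation}
Its first map is restriction, up to sign. Its second map sends $u$, viewed by \eqref{eq:conormal} as a morphism $\LL_{U/Z}\to J[1]$, to $u\circ\kappa$.

Next, $Y\to Z$ is flat, so $\pi^*\LL_{U/Z}\cong\LL_{X/Y}$ by (L3). Under this identification $\pi^*\kappa$ is the natural morphism $\LL_{X/V}\to\LL_{X/Y}$. Comparing the towers $W\to X\to Y$ and $W\to X\to V$ by the functoriality in (L2), we see that the triangle of the former begins with
\begin{equation}\label{eq:triangle}
\LL_{W/X}[-1]\xrightarrow{\ p^*\kappa\,\circ\,\delta\ }p^*\LL_{U/Z}\longrightarrow\LL_{W/Y}.
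\end{equation}
On $h^{-1}$, the second arrow is the map $p^*(\fa/\fa^2)\to\fb/\fb^2$ induced by $a\mapsto a\otimes1$.

Suppose now that $\delta^1(e)=0$, and write $e=u\circ\kappa$ by \eqref{eq:T1}. Then $p^*u\circ(p^*\kappa\circ\delta)=0$. By \eqref{eq:triangle}, $p^*u$ factors through a morphism $\LL_{W/Y}\to\MM[1]$. Taking $h^{-1}$, we obtain a homomorphism $w:\fb\to\MM$ which satisfies \eqref{eq:comp}. By Lemma~\ref{lem:key}, $u$ is the restriction of a derivation. Hence $e=0$ by \eqref{eq:T1}.
\end{proof}

\begin{rem}
Flatness of $v$ entered only through (L3). Lemma~\ref{lem:key} holds without it.
\end{rem}

\subsection{Hilbert schemes of divisors}
It remains to compute $\EE$ for divisors. We recall two standard facts about a flat proper morphism $p$ and a locally free sheaf $\NN$ of finite rank on its source \cite[Tags 0B91, 08EU]{st}. The complex $Rp_*\NN$ is perfect and its formation commutes with base change, and for $\GG$ in $D^-_c$ the projection formula $Rp_*(\NN\otimes p^*\GG)\cong Rp_*\NN\otimes\GG$ holds.

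\begin{thm}[D\"urr--Kabanov--Okonek]\label{thm:div}
Let $v:V\to S$ be smooth and projective of relative dimension $d$. Suppose that $H=\Hilb^P_{V/S}$ parametrizes divisors, and write $\nd$ for the universal subscheme.
\begin{itemize}
\item[i)] There are isomorphisms
\begin{align*}
\EE&\cong\bigl(Rp_*\OO_\nd(\nd)\bigr)^\vee\\
&\cong R\pi_*\RHom\bigl(\OO_\nd,\OO(-\nd)\otimes pr^*\omega_{V/S}\bigr)[d]\\
&\cong Rp_*\bigl(i^*pr^*\omega_{V/S}\bigr)[d-1].
\end{align*}
\item[ii)] Let $l\geq0$ be such that $H^j(\OO_D(D))=0$ for all $j>l$ and all closed points $D\in H$; one can always take $l=d-1$. Then $\EE$ is of perfect amplitude contained in $[-l,0]$. Over every affine open subscheme of $S$, it is isomorphic to a complex of vector bundles in degrees $-l,\ldots,0$.
\end{itemize}
\end{thm}
\begin{proof}
i) Being a flat family of Cartier divisors, $\nd$ is a Cartier divisor in $H\times_SV$ \cite[Tag 062Y]{st}. Put $\NN:=\OO_\nd(\nd)$, so that $\LL_{\nd/H\times_SV}[-1]\cong\NN^\vee$ by (L4). Naturally in $\GG\in D^-_c(H)$, we have
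\begin{align*}
\Hom(\EE,\GG)&\cong\Hom(\NN^\vee,p^*\GG)\cong H^0(\nd,\NN\otimes p^*\GG)\\
&\cong H^0(H,Rp_*\NN\otimes\GG)\cong\Hom\bigl((Rp_*\NN)^\vee,\GG\bigr).
\end{align*}
Yoneda's lemma gives the first isomorphism. The second is relative duality for the smooth projective morphism $\pi$ \cite[III.11.1]{ha}. The third follows from $\RHom(\OO_\nd,\OO(-\nd))\cong\OO_\nd[-1]$.

ii) The derived fiber of the perfect complex $Rp_*\NN$ at $D$ is $R\Gamma(\OO_D(D))$, whose cohomology lies in degrees $[0,l]$. So $Rp_*\NN$ has perfect amplitude in $[0,l]$, and its dual has perfect amplitude in $[-l,0]$. Over an affine open subscheme of $S$, the scheme $H$ carries an ample line bundle, so $\EE$ is represented by a complex $\cdots\to\FF^{-1}\to\FF^0$ of vector bundles. By the bound on the amplitude, the cokernel of $\FF^{-l-1}\to\FF^{-l}$ is flat, hence locally free. Truncation in degree $-l$ gives the required complex.
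\end{proof}

\section{Curves on surfaces}
We conclude with the consequence on which the Poincar\'e invariants rest. Let $V$ be a smooth connected projective surface with canonical class $k$. For $m\in H^2(V,\nz)$, the effective divisors of class $m$ form an open and closed subscheme $\Hilb^m_V$ of some $\Hilb^P_V$.

\begin{cor}
The restriction of $\varphi$ to $\Hilb^m_V$ is a perfect obstruction theory with a global resolution. It defines a virtual fundamental class
\[
[[\Hilb^m_V]]\in A_{\frac{m(m-k)}{2}}(\Hilb^m_V).
\]
\end{cor}
\begin{proof}
The first assertion is Thm.~\ref{thm:main} together with Thm.~\ref{thm:div} for $d=2$ and $S=\Spec\nc$, the proof of the latter applying equally to an open and closed subscheme of $H$. By \cite[\S5]{bf}, and \cite{kr} for integer coefficients, such an obstruction theory yields a cycle class whose dimension is the rank of $\EE$. By Riemann--Roch, this rank is
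\[
\chi(\OO_D(D))=\chi(\OO_V(D))-\chi(\OO_V)=\frac{m(m-k)}{2}.\qedhere
\]
\end{proof}

Since $\varphi$ is the morphism of \cite{dko}, this is their virtual fundamental class, and their results on Poincar\'e invariants apply to it unchanged.

\end{document}
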